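\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}_{mc}}
\newcommand{\cC}{{\mathcal C}_{+}}
\newcommand{\cM}{{\mathcal M}_{+}}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Properness of the Bartnik Boundary Map on Bounded Static Vacuum Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson proved that a boundary map for static vacuum metrics on compact domains is proper when the boundary has Gauss curvature $K>0$, and expected this hypothesis to be unnecessary. We prove properness under the condition $\lambda_1(-\Delta+K)>0$, and show that this condition is sharp in the presence of a horizon. For arbitrary metrics on a surface other than the torus, properness can fail only through convergence to a solution with minimal boundary. We construct such a solution on the $3$-ball, so the expectation is false without horizons as well.
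\end{abstract}

\maketitle

\section{Introduction}

The static vacuum Einstein equations
\begin{equation}\label{static}
u\,Ric_g=D^2u,\qquad \D u=0
\end{equation}
on a compact $3$-manifold become an elliptic boundary value problem when one prescribes the Bartnik data \cite{Ba}, namely the induced metric $\g$ and the mean curvature $H$ of the boundary. Global information about this problem depends on a priori estimates, that is, on properness of the map which sends a solution to its boundary data. We study here which boundary metrics allow such estimates.

Fix $m\geq2$, $\alpha\in(0,1)$ and a closed, connected, oriented surface $\Si$. A \emph{static filling} of $\Si$ is a compact, connected, oriented $3$-manifold $M$ with $\partial M=\Si\sqcup\cH$, together with a $C^{m,\alpha}$ solution $(g,u)$ of \eqref{static} such that
$$u>0\ \text{ on } M\setminus\cH,\qquad u=0\ \text{ and }\ |du|=1\ \text{ on }\cH .$$
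Then $g_N=u^2d\theta^2+g$, $\theta\in\bR/2\pi\mathbb Z$, is a Ricci-flat metric on a $4$-manifold $N$ with $\partial N=S^1\times\Si$. It is smooth in the interior of $N$, including along the horizon $\cH$. Following \cite{An}, we speak of the \emph{strict static case} if $\cH=\emptyset$, and of the \emph{black hole case} otherwise.

Let $\cE=\cE(M)$ be the space of solutions on $M$ with $H>0$ on $\Si$, modulo $C^{m+1,\alpha}$ diffeomorphisms equal to the identity on $\Si$. Let $\cC$ be the space of positive $C^{m-1,\alpha}$ functions on $\Si$ modulo positive constant factors, and put $\nu=\log u$. Anderson \cite{An} introduced the map
\begin{equation}\label{Pi}
\Pi:\cE\to Met^{m,\alpha}(\Si)\times\cC\times\bR,\qquad
\Pi(g,u)=(\g,[H],\mu),\quad \mu=\int_\Si(|d\nu|^4+\nu^2)\,dv_\g ,
\end{equation}
where $d\nu$ is the differential along $\Si$. It is a smooth Fredholm map of index $0$ between Banach manifolds \cite{An2,AK,An}. We call $\Pi$ \emph{proper at} $y$ if every sequence whose images tend to $y$ has a subsequence converging in $\cE$.

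The main theorem of \cite{An} states that $\Pi$ is proper over the metrics $\g$ with Gauss curvature $K>0$. In \cite[Remark 3.5]{An} it is expected that this holds for all $\g$. We show that the hypothesis can be weakened, but cannot be removed. Let $\lambda_1(\g)$ be the lowest eigenvalue of $-\D_\g+K$, and let
$$\cM=\{\g\in Met^{m,\alpha}(\Si):\lambda_1(\g)>0\}.$$

\begin{theorem}\label{t1}
In both the strict static case and the black hole case, the map
$$\Pi:\Pi^{-1}(\cM\times\cC\times\bR)\to\cM\times\cC\times\bR$$
is smooth, proper, and Fredholm of index $0$.
\end{theorem}

The class $\cM$ is non-empty only for $\Si=S^2$. It is the class of apparent horizon metrics studied by Mantoulidis and Schoen \cite{MS}. It contains every metric on $S^2$ with $K\geq0$, and also metrics with arbitrarily large total negative curvature \cite{MS}.

Theorem \ref{t1} follows from a compactness theorem in which there is no curvature hypothesis, and in which the topology of $M$ and the number of horizon components may vary.

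\begin{theorem}\label{t2}
Let $(M_i,g_i,u_i)$ be static fillings of $\Si$ with $H_i=c_ih_i$, for constants $c_i>0$. Suppose that
\begin{equation}\label{hyp}
\g_i\to\g\ \text{ in } Met^{m,\alpha}(\Si),\qquad h_i\to h>0\ \text{ in } C^{m-1,\alpha}(\Si),\qquad \sup_\Si|\nu_i|\leq C .
\end{equation}
Then $c_i$ is bounded. Pass to a subsequence with $c_i\to c\geq0$.
\begin{itemize}
\item[(i)] If $\lambda_1(\g)>0$, then $c>0$.
\item[(ii)] Suppose that $c>0$, or that $\Si$ is not a torus. Then there is a static filling $(M,g,u)$ with data $(\g,ch)$ and, for a further subsequence, there are diffeomorphisms $\Phi_i:M\to M_i$, equal to the identity on $\Si$, with $\Phi_i^*(g_i,u_i)\to(g,u)$ in $C^{m,\alpha}$.
\end{itemize}
\end{theorem}

Thus, apart from the torus, the only possible obstruction to properness is a solution with minimal boundary. It can be excluded by adding $\int_\Si H^{-1}$ to $\mu$, which gives a map that is proper for all $\Si$ and all $\g$ (Corollary \ref{modified}). For $\Pi$ itself the obstruction is real. In the black hole case it appears as soon as one leaves $\cM$.

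\begin{theorem}\label{t3}
Let $M=[0,1]\times S^2$, with $\cH=\{0\}\times S^2$. Every smooth metric $\g$ on $S^2$ with $\lambda_1(\g)=0$ is the $C^\infty$ limit of metrics $\g_j$ such that $\Pi$ fails to be proper at some point $(\g_j,[h_j],\mu_j)$.
\end{theorem}

So Theorem \ref{t1} does not extend to a neighborhood of any smooth metric in $\partial\cM$. Properness also fails in the simplest strict static case.

\begin{theorem}\label{t4}
There is a smooth solution of \eqref{static} on the closed ball $B^3$ with $u>0$ everywhere and $H\equiv0$ on $\partial B^3$. Consequently the map \eqref{Pi} is not proper for $M=B^3$.
\end{theorem}

In \cite{An}, the condition $K>0$ is used to bound $c_i$ from above, through the Shi--Tam inequality \cite{ST}, and from below, through the maximum principle. Upper bounds which do not need $K>0$ are known. We use the one in \cite{HMZ}; see \cite{MM,Bar,FHH} for bounds on the total mean curvature. The real issue is therefore the limit $c_i\to0$. Our blow-up argument at $\Si$ uses the same Liouville theorem as \cite[Proposition 3.1]{An}. However, the collar and diameter estimates of \cite{An} need a positive lower bound for $H$, and the estimate at the horizon needs fixed topology. We replace them using the optical metric $u^{-2}g$, in the manner of Galloway \cite{Ga} and Brendle \cite{Br}, an $L^2$ estimate for the constraint equations, and the curvature estimate of Cheeger and Naber \cite{CN}. Theorem \ref{t3} is proved by bifurcation from a horizon. Unstable horizons of Weyl-distorted black holes, and marginally trapped surfaces bifurcating from them, have been studied in \cite{PMFB,BCO}.

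Section 2 contains the estimates from the optical metric and the constraint equations. Theorems \ref{t1} and \ref{t2} are proved in Section 3. Section 4 relates minimal boundaries to the failure of properness and proves Theorem \ref{t3}. The solution in Theorem \ref{t4} is constructed in Section 5.

\section{Preliminary Results}

Let $n$ be the outward unit normal of $\Si$, let $u_n=n(u)$, and let $A$ be the second fundamental form, so that $A=\g$ on the boundary of the unit ball. We have $D^2u(n,n)=-\D_\g u-Hu_n$ and, on tangent vectors, $D^2u(n,\cdot)=du_n-A(\nabla u)$. Since $g$ is scalar-flat, the Gauss and Codazzi equations become
\begin{align}
\D_\g u+Hu_n&=u\left(K+\tfrac12|A|^2-\tfrac12H^2\right),\label{G}\\
\dv_\g(uA)&=du_n+u\,dH.\label{C}
\end{align}
A normal variation $\phi n$ changes $H$ at the rate $L\phi=-\D_\g\phi-(|A|^2+Ric(n,n))\phi$, and
\begin{equation}\label{Lu}
Lu=Hu_n-u|A|^2 .
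\end{equation}
These formulas hold on any two-sided surface in a static solution. The Bochner formula gives
\begin{equation}\label{Boch}
\tfrac12\dv\big(u^{-1}\nabla|du|^2\big)=\dv\big(Ric(\nabla u)\big)=u|Ric|^2 ,
\end{equation}
so $|du|$ attains its maximum on $\Si\cup\cH$. The norms of the curvature tensors of $g$ and $g_N$ are both constant multiples of $|Ric_g|$. We will use Anderson's interior estimate (\cite{An1}, cf.\ \cite[(3.6)]{An}): there are absolute constants $C_j$ such that
\begin{equation}\label{int}
|\nabla^jRm|(x)\leq C_j\,\dist(x,\Si\cup\cH)^{-2-j},\qquad j\geq0 .
\end{equation}

The optical metric $\hat g=u^{-2}g$ is complete on $M\setminus\cH$. Let $s$ be the $\hat g$-distance to $\Si$. Its level sets $\Si_s$ move with velocity $-un$. Along a normal geodesic, up to the cut point, \eqref{Lu} gives
\begin{equation}\label{ric}
\partial_s(H/u)=|A|^2,\qquad \partial_s\,dv=-uH\,dv ,
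\end{equation}
where $H$, $A$ and the area element $dv$ of $\Si_s$ are computed with $g$; cf.\ \cite{Ga,Br}. Part (ii) below is a weak form of Brendle's inequality.

\begin{proposition}\label{optical}
Let $(M,g,u)$ be a static filling with $H>0$.
\begin{itemize}
\item[(i)] The mean value $\bar u_n$ of $u_n$ on $\Si$ satisfies $0\leq\bar u_n\leq1$.
\item[(ii)] $\int_Mu\leq2\int_\Si u/H$.
\item[(iii)] If $\Si$ has no $\hat g$-focal point within distance $s_0$, then the normal exponential map of $\hat g$ embeds $\Si\times[0,s_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{ric}, $H$ stays positive and $dv$ decreases up to the cut point.

(i) The divergence theorem gives $\int_\Si u_n=|\cH|$, so we must show $|\cH|\leq|\Si|$. Every $\Si_s$ has area at most $|\Si|$. For large $s$, $\Si_s$ lies in an arbitrarily thin collar of $\cH$. It meets every normal segment of this collar, because $s\to\infty$ at $\cH$. The normal projection $\Si_s\to\cH$ is therefore onto, and its local Lipschitz constant tends to $1$.

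(ii) Since $|A|^2\geq H^2/2$, we have $\partial_s(u/H)\leq-u^2/2$. Hence $\int u^2ds\leq2(u/H)|_\Si$ along each normal geodesic up to its cut point. Now integrate, using $u\,dv_g=u^2\,ds\,dv$.

(iii) Suppose that the least cut distance $s_1$ is smaller than $s_0$. It is not attained at a focal point. By the usual first variation argument, two normal geodesics of length $s_1$ then meet head-on. At the meeting point two sheets of $\Si_{s_1}$ are tangent. They are graphs $f_1\geq f_2$ over their common tangent plane, and $n$ points up on the first and down on the second. Their mean curvatures there satisfy $H_1+H_2=-\D(f_1-f_2)\leq0$. But both are positive.
\end{proof}

Note that (iii) requires no positive lower bound for $H$. In the next result $\|\cdot\|$ is the norm of $L^2(\Si,\g)$.

\begin{proposition}\label{L2}
Let $\eta=\|H\|_{C^1(\Si)}$. There is a constant $C$, uniform for $\g$ in a compact subset of $Met^{2,\alpha}(\Si)$, such that every static filling satisfies
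\begin{align}
\|u_n\|&\leq C\big(\|uA\|+\eta\|u\|+\bar u_n\big),\label{e1}\\
\lambda_1(\g)\|u\|^2+\tfrac14\|uA\|^2&\leq C\eta\|u\|\big(\eta\|u\|+\bar u_n\big).\label{e2}
\end{align}
\end{proposition}

\begin{proof}
Solve $\D_\g f=u_n-\bar u_n$, with $\|f\|_{W^{2,2}}\leq C\|u_n-\bar u_n\|$. By \eqref{C},
$$\|u_n-\bar u_n\|^2=-\int_\Si\langle du_n,df\rangle=\int_\Si u\langle A,D^2f\rangle+u\langle dH,df\rangle ,$$
which gives \eqref{e1}. Multiplying \eqref{G} by $u$ and integrating gives
$$\int_\Si\big(|\nabla^\g u|^2+Ku^2\big)+\tfrac12\|uA\|^2=\int_\Si Huu_n+\tfrac12H^2u^2\leq\eta\|u\|\,\|u_n\|+\tfrac12\eta^2\|u\|^2 .$$
Insert \eqref{e1} and absorb the term $C\eta\|u\|\,\|uA\|$ to obtain \eqref{e2}.
\end{proof}

\begin{lemma}\label{upper}
For static fillings with $H>0$ and with $\g$ in a compact subset of $Met^{2,\alpha}(\Si)$, $\min_\Si H$ is uniformly bounded above.
\end{lemma}

\begin{proof}
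By \cite{HMZ}, if a compact spin manifold has non-negative scalar curvature and $H\geq0$, then every Dirac eigenvalue of its boundary has absolute value at least $\frac12\min H$. Apply this to $M$, doubled along $\cH$ if $\cH\neq\emptyset$. This manifold is scalar-flat, and it is spin because it is an oriented $3$-manifold. The surface $\Si$ has finitely many spin structures, and the eigenvalues depend continuously on $\g$.
\end{proof}

The following computation, which appears in \cite{MT}, will be used twice.

\begin{lemma}\label{cubic}
If $\phi>0$ satisfies $2D^2\phi=K\phi\,\g$ on a smooth, closed, connected surface, then $K\equiv0$.
\end{lemma}

\begin{proof}
The trace gives $\D\phi=K\phi$. The divergence then gives $d(K\phi)+2K\,d\phi=0$, so $K\phi^3$ is constant. This constant is zero since $\int K\phi=0$.
\end{proof}

\section{Properness of $\Pi$}

Throughout this section $(M_i,g_i,u_i)$ is a sequence as in Theorem \ref{t2}. Choose $u_-,u_+>0$ with $u_-\leq u_i\leq u_+$ on $\Si$. Then $u_i\leq u_+$ on $M_i$. By Lemma \ref{upper}, $c_i$ is bounded, and we assume $c_i\to c$. Propositions \ref{optical}(i) and \ref{L2} give
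\begin{equation}\label{basic}
\|(u_i)_n\|_{L^2(\Si)}\leq C,\qquad \lambda_1(\g_i)\leq Cc_i .
\end{equation}
The second inequality proves Theorem \ref{t2}(i). To prove (ii), we obtain estimates first near $\Si$ and then in the interior.

The first lemma does not use the normalization $|du|=1$ on $\cH$, so it also applies after rescaling $g$.

\begin{lemma}\label{reg}
Suppose that $H>0$, $u_-\leq u\leq u_+$ and $|A|\leq\Lambda$ on $\Si$, that $|du|\leq\Lambda$ on $M$, and that $|Rm|\leq\Lambda$ on $\{u\geq u_-/2\}$. Suppose also that each point of $\Si$ is the center of a chart of $\Si$ of radius $\Lambda^{-1}$ in which $\|\g^{\pm1}\|_{C^{m,\alpha}}$ and $\|H\|_{C^{m-1,\alpha}}$ are at most $\Lambda$. Then each point of $\Si$ is the center of a harmonic chart of $M$, onto a half-ball of radius $\delta$, in which $g^{\pm1}$ and $u$ have $C^{m,\alpha}$ norm at most $C$. The constants $\delta,C>0$ depend only on $\Lambda,u_\pm,m,\alpha$.
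\end{lemma}

\begin{proof}
The set $\{u\geq u_-/2\}$ contains a neighborhood of $\Si$ of definite width. Since $D^2u=uRic$, the metric $\hat g$ has bounded curvature there, and $\Si$ has bounded second fundamental form in $\hat g$. So the focal distance is bounded below, and Proposition \ref{optical}(iii) provides Fermi coordinates for $\hat g$ on a collar of definite width.

Consider a Fermi box of small fixed size $\e$ at $p\in\Si$. Extend an adapted orthonormal frame from $\Si$ by parallel transport along the normal geodesics. Its connection forms are bounded, because they are bounded on $\Si$ and their normal derivatives are curvatures. Its coordinate components vary by $O(\e)$, by the Jacobi equation. Hence, in these coordinates, parallel transport along geodesics in the box is the identity up to $O(\e)$. The same is then true of the differential of $\exp_q$, for $q$ in the box.

Choose $q_1,q_2$ at distance $\e/2$ from $p$, in directions which make an angle $\pi/4$ with $\Si$ and have orthogonal tangential parts. Then $\exp_{q_j}$ can be inverted over a neighborhood of $p$ of size comparable to $\e$. By Hessian comparison, $r_j=|\exp_{q_j}^{-1}|$ and $s$ have bounded Hessians there. Thus $(r_1,r_2,s)$ is a chart of definite size in which $\hat g$, and hence $g$, is uniformly Lipschitz.

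Solving Dirichlet problems in this chart gives harmonic coordinates $x^1,x^2,x^3$ on a half-ball of definite size. We take $x^3\geq0$ vanishing on $\Si$, and $x^1,x^2$ restricting to $\g$-harmonic functions. In these coordinates $g$ is bounded in $W^{1,k}$ for every finite $k$. By \cite[\S2]{AT}, with $a,b\in\{1,2\}$ and $B$ quadratic in $\partial g$,
\begin{equation}\label{sys}
\begin{gathered}
\D g_{jk}=-2Ric_{jk}+B_{jk}(g,\partial g),\qquad g_{ab}|_\Si=\g_{ab},\\
n(g^{33})=-2Hg^{33},\qquad n(g^{a3})=-Hg^{a3}-\tfrac12(g^{33})^{-1/2}g^{aj}\partial_jg^{33}.
\end{gathered}
\end{equation}
There is a similar interior equation for $g^{jk}$. These are scalar Dirichlet and Neumann problems for $g_{ab}$, $g^{33}$ and $g^{a3}$, taken in this order, and these components determine $g$. As in \cite[\S2.2]{AT}, they bound $g$ in $C^{1,\alpha}$ on a smaller half-ball. Also $u$ is bounded in $C^{1,1}$.

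Suppose now that $g$ and $u$ are bounded in $C^{k,\alpha}$, with $1\leq k<m$. Then $A$, $u_n$ and $K$ are bounded in $C^{k-1,\alpha}$. On successively smaller domains, Schauder estimates bound $u|_\Si$ in $C^{k+1,\alpha}$ by \eqref{G}, and then $u$ in $C^{k+1,\alpha}$ by $\D u=0$. So $Ric=u^{-1}D^2u$ is bounded in $C^{k-1,\alpha}$, and \eqref{sys} bounds $g$ in $C^{k+1,\alpha}$. The lemma follows by induction.
\end{proof}

\begin{proposition}\label{bdry}
The quantities
$$Q_i=1+\sup_\Si\big(|du_i|+|A_i|\big)+\sup_{\{u_i\geq u_-/2\}}|Rm_{g_i}|^{1/2}$$
are bounded, where $du_i$ is the full differential on $M_i$.
\end{proposition}

\begin{proof}
Suppose $Q_i\to\infty$, and replace $g_i$ by $Q_i^2g_i$, keeping $u_i$. Now $|du_i|=Q_i^{-1}$ on $\cH_i$, so $|du_i|\leq1$ on $M_i$ by \eqref{Boch}. Hence Lemma \ref{reg} applies uniformly in $i$.

Take any base points in $\Si$. The rescaled surfaces converge to the flat plane, and $H_i\to0$ in $C^1$. A subsequence of $(u_i,A_i,(u_i)_n)$ converges locally in $C^2\times C^1\times C^1$. By \eqref{G} and \eqref{C}, the limit on $\bR^2$ satisfies
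$$\D u=\tfrac12u|A|^2,\qquad \dv(uA)=du_n,\qquad u_-\leq u\leq u_+ .$$
A bounded subharmonic function on $\bR^2$ is constant. So $u$ is constant, $A=0$, and $u_n$ is constant. The $L^2$ bound in \eqref{basic} is invariant under the rescaling, so $u_n=0$. Since the base points were arbitrary, $\sup_\Si(|du_i|+|A_i|)\to0$. By \eqref{Boch}, $\sup_{M_i}|du_i|\to0$.

By interpolation with the bounds of Lemma \ref{reg}, $D^2u_i\to0$ uniformly within a fixed distance $\delta'$ of $\Si$. Let $x$ be any other point with $u_i(x)\geq u_-/2$. Its distance to $\cH_i$ is at least $u_-/(2\sup|du_i|)$, which tends to infinity. So \eqref{int} bounds $D^3u_i$ on $B_x(\delta'/2)$, and interpolation along geodesics shows that $D^2u_i(x)\to0$ uniformly in $x$. Thus $Rm\to0$ uniformly on $\{u_i\geq u_-/2\}$. In the original scale we have shown $Q_i=o(Q_i)$, a contradiction.
\end{proof}

It follows that $|du_i|\leq\Lambda$ on $M_i$ for some $\Lambda\geq1$, and that Lemma \ref{reg} applies to the original sequence. After passing to a subsequence, collars of $\Si$ of definite width converge to a static vacuum collar $(U,g,u)$ with boundary data $(\g,ch)$. The convergence is $C^2$ up to $\Si$ and smooth away from $\Si$. From now on we assume that $c>0$ or that $\Si$ is not a torus.

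\begin{lemma}\label{diam}
The $4$-manifolds $N_i$ have bounded volume and diameter. Moreover, there is $v>0$ such that $\vol B_x(r)\geq vr^4$ whenever $r\leq\dist(x,\partial N_i)$.
\end{lemma}

\begin{proof}
We first find a smooth surface $\Si'$ in the interior of $U$, isotopic to $\Si$, with $H>0$. By \eqref{ric}, the surfaces $\Si_s\subset U$ have $H\geq0$ for small $s>0$. If $H\not\equiv0$ on one of them, as is the case when $c>0$, a short mean curvature flow produces $\Si'$. Otherwise \eqref{ric} shows that they are all totally geodesic, so $g=u^2ds^2+\g$. The tangential part of $Ric$ is then $K\g-u^{-1}D^2_\g u$, and \eqref{static} gives $2D^2_\g u=Ku\g$ on $\Si_s$. By Lemma \ref{cubic}, $\Si$ is a torus, contrary to our assumption.

For large $i$, the corresponding surface in $M_i$ has $H$ bounded below by a positive constant. Apply Proposition \ref{optical}(ii) to the region inside it. The rest of $M_i$ lies in the collar, so $\vol N_i=2\pi\int_{M_i}u_i\leq V$ for some $V$.

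Now we use the volume growth argument of Calabi and Yau. Fix $\delta$ smaller than the width of the collar, and let $x\in N_i$ be at distance $R\geq\delta$ from $\partial N_i$. The annulus $B_x(R)\setminus B_x(R-\delta)$ contains a ball of radius $\delta/2$ centered at distance $\delta/2$ from $\partial N_i$. By Lemma \ref{reg}, this ball has volume at least some $v_0>0$. The Bishop--Gromov inequality holds on $B_x(R)$ and gives
$$v_0\leq\big(1-(1-\delta/R)^4\big)\vol B_x(R)\leq4\delta V/R .$$
So $R$ is bounded, and hence so is the diameter. The same inequality gives $\vol B_x(r)\geq v_0(r/R)^4$ for $r\leq R$. Points with $R<\delta$ are covered by Lemma \ref{reg}.
\end{proof}

\begin{proposition}\label{curv}
The curvature of $N_i$ is uniformly bounded.
\end{proposition}

\begin{proof}
Suppose not, and rescale $N_i$ so that $\max|Rm|=1$. By Proposition \ref{bdry}, the distance from the maximum points to $\partial N_i$ tends to infinity. By \eqref{int}, their distance to $\cH_i$ stays bounded; in particular $\cH_i\neq\emptyset$. By Lemma \ref{diam}, a subsequence converges smoothly to a complete, non-flat, Ricci-flat manifold $Y$ with Euclidean volume growth.

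The Killing fields $X_i=\partial_\theta$ satisfy $|\nabla X_i|^2=2|du_i|^2\leq2\Lambda^2$, and $|\nabla X_i|^2=2$ where $X_i=0$. These statements are scale invariant. So a subsequence of $X_i$ converges to a Killing field $X\not\equiv0$ on $Y$. It has a zero, bounded derivative, and satisfies $X^\flat\wedge dX^\flat=0$ and $e^{2\pi X}=\mathrm{id}$. We also have
\begin{equation}\label{orbit}
\dist(y,e^{\theta X}y)\geq\frac{\theta\,|X|(y)}{2\pi\Lambda},\qquad0<\theta\leq\pi .
\end{equation}
Indeed, consider a path in $N_i$ from $y$ to $e^{\theta X_i}y$. If it stays in $\{|X_i|\geq\frac12|X_i|(y)\}$, its length is at least $\frac12\theta|X_i|(y)$. If it leaves this set, its length is at least $|X_i|(y)/2\Lambda$.

Cheeger and Naber \cite{CN} bound the $L^2$ norm of the curvature on a unit ball of a Ricci-flat $4$-manifold in terms of a lower volume bound. By scaling, $\int_Y|Rm|^2<\infty$. By \cite{BKN}, $Y$ is then asymptotically locally Euclidean. Thus its blow-downs, centered at a zero of $X$, converge smoothly away from the vertex to a cone $\bR^4/\Gamma$, where $\Gamma\subset O(4)$ is finite and acts freely on $S^3$. Along a subsequence, $X$ converges to a Killing field $X_\infty$ with all the properties above, except that it might vanish.

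If $X_\infty=0$, the involution $\iota=e^{\pi X}$ tends to the identity in $C^1$ on the rescaled annuli. It fixes the midpoint of the short geodesic from $y$ to $\iota y$, and its differential there is an involution close to the identity. So $\iota=\mathrm{id}$, which contradicts \eqref{orbit}.

Hence $X_\infty$ lifts to a non-zero linear Killing field on $\bR^4$ which commutes with $\Gamma$. Since it is hypersurface orthogonal, it rotates a plane $P$ and fixes $P^\perp$. The group $\Gamma$ preserves both planes and acts on $P$ by rotations, and no element other than the identity fixes a non-zero vector. If $\Gamma\neq1$, the orbits in $P$ therefore close up in $\bR^4/\Gamma$ sooner than the orbits outside $P\cup P^\perp$. But by \eqref{orbit}, every non-constant orbit has least period $2\pi$. So $\Gamma=1$, and $Y$ is flat by the equality case of Bishop--Gromov. This is a contradiction.
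\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
It remains to prove (ii). The double of $M_i$ along $\cH_i$ is the totally geodesic hypersurface $\{\theta=0\}\cup\{\theta=\pi\}$ of $N_i$. By Lemma \ref{diam} and Proposition \ref{curv}, at any fixed distance from its boundary it has injectivity radius bounded below and all derivatives of curvature bounded. The odd extension of $u_i$ solves $D^2u_i=u_iRic$, so it is bounded there in every $C^k$. The diameters of the $M_i$ are bounded, and Lemma \ref{reg} provides charts along the boundary.

The Cheeger--Gromov construction, as in \cite[\S3]{AT}, now gives a $C^{m,\alpha}$ limit. The pulled-back solutions are bounded in $C^{m,\alpha}$. They converge in $C^{m,\alpha'}$ for $\alpha'<\alpha$, and smoothly in the interior. The limit $u$ has $du\neq0$ at its zeros, since otherwise $D^2u=uRic$ would force $u\equiv0$. So $\cH_i$ converges smoothly to $\{u=0\}$, and we obtain diffeomorphisms $\Phi_i$ from $M=\{u\geq0\}$ to $M_i$. Their restrictions to the outer boundary relate metrics bounded in $C^{m,\alpha}$. They are therefore bounded in $C^{m+1,\alpha}$ and subconverge in $C^{m+1,\alpha'}$. We use the limit to identify the outer boundary of $M$ with $\Si$. After a small correction, $\Phi_i$ is the identity on $\Si$.

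To recover the exponent $\alpha$ at $\Si$, we fix a gauge. Choose a thin collar $U$ and a smooth metric $\bar g$ on $U$ close to $g$ in $C^{m,\alpha'}$. The linearized Dirichlet problem for harmonic maps is invertible on a thin collar. So there are harmonic diffeomorphisms $(U,g_i)\to(U,\bar g)$, equal to the identity on $\partial U$, which are bounded in $C^{m+1,\alpha}$ and converge in $C^{m+1,\alpha'}$. In this gauge, and in fixed smooth coordinates, $\D_{g_i}x^k$ is a fixed smooth function of $x$ and $g_i$. Hence \eqref{sys} holds with additional terms, which depend on $(x,g,\partial g)$ in the interior and on $(x,g,\partial\g)$ on $\Si$.

Apply the last induction step of Lemma \ref{reg} to the differences $u_i-u$ and $g_i-g$. The data $\g_i$, $K_i$, $H_i$ converge in the required norms by \eqref{hyp}. All other terms are of lower order, and converge in the required norms because of the $C^{m,\alpha'}$ convergence. So $(g_i,u_i)\to(g,u)$ in $C^{m,\alpha}$ near $\Si$. We join this gauge to $\Phi_i$ in the interior of $U$, where the convergence is smooth.
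\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Only properness has to be shown. Suppose $\Pi(g_i,u_i)\to(\g,[h],\mu)$ with $\g\in\cM$. The Sobolev inequality on $\Si$ bounds $\sup_\Si|\nu_i|$ in terms of $\mu_i$, so \eqref{hyp} holds. By Theorem \ref{t2}, a subsequence converges to a solution with $H=ch>0$.
\end{proof}

\begin{corollary}\label{modified}
For every $\Si$ and $M$, the map
$$\widetilde\Pi:\cE\to Met^{m,\alpha}(\Si)\times\cC\times\bR,\qquad\widetilde\Pi(g,u)=\Big(\g,[H],\ \mu+\int_\Si H^{-1}dv_\g\Big),$$
is smooth, proper, and Fredholm of index $0$. Only finitely many diffeomorphism types of $M$ have solutions with image in a given compact set. The same finiteness holds for $\Pi$ over $\cM$.
\end{corollary}

\begin{proof}
Changing one real component of $\Pi$ does not affect the index. A bound on the new component bounds $\mu_i$ above and $c_i$ away from zero. The assertions now follow from Theorem \ref{t2}.
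\end{proof}

\begin{remark}
(I) The torus must be excluded in Theorem \ref{t2}(ii) when $c=0$. On a fixed flat torus, each simple closed geodesic, of length $\ell$ say, is the meridian of a flat solid torus with $u=1$ and $H=2\pi/\ell$. These fillings do not converge as $\ell\to\infty$.

(II) Since only $\sup_\Si|\nu|$ was used, the exponent $4$ in $\mu$ may be replaced by any $p>2$ without losing properness. For $p<2$ properness fails, as the potentials $1+\e+z$ on the flat unit ball show. We leave the case $p=2$ open.
\end{remark}

\section{Minimal Boundaries and Failure of Properness}

We now show that the limits with $c=0$ in Theorem \ref{t2} do obstruct properness. The instability used here is well known, cf.\ \cite{Ga,HMM}.

\begin{proposition}\label{fail}
Let $(M,g,u)$ be a smooth static filling with $H\equiv0$ and $A\not\equiv0$. Let $\phi>0$ be the first eigenfunction of $L$ on $\Si$. Then $\Pi$ is not proper at $(\g,[\phi],\mu)$.
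\end{proposition}

\begin{proof}
By \eqref{Lu}, $\int_\Si uLu=-\int_\Si u^2|A|^2<0$. So $L\phi=-\kappa\phi$ with $\kappa>0$. The surface $\exp(-\e\phi n)$ bounds, together with $\cH$, a domain $M_\e\subset M$. Its mean curvature is $H_\e=\e\kappa\phi+O(\e^2)$ in every $C^k$. Identify $M_\e$ with $M$ by diffeomorphisms tending to the identity. For small $\e>0$ this gives elements of $\cE$ whose images tend to $(\g,[\phi],\mu)$. They have no limit in $\cE$, because $H_\e\to0$.
\end{proof}

For example, the proposition applies to the genus $3$ handlebody bounded by the Schwarz P surface in a flat $3$-torus, with $u=1$. In the strict static case we obtain an exact criterion.

\begin{corollary}\label{crit}
Suppose that $\cH=\emptyset$, that $\Si$ is not a torus, and that $\g$ is smooth. Then $\Pi$ is proper at $(\g,[h],\mu)$ for every $h$ if and only if no solution on $M$ has boundary metric $\g$, $H\equiv0$, and the given value of $\mu$. In particular this is so when $\lambda_1(\g)\geq0$.
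\end{corollary}

\begin{proof}
If there is no such solution, properness follows from Theorem \ref{t2}. Suppose there is one. It is smooth up to $\Si$, by the induction in Lemma \ref{reg}. If $A\equiv0$, then $Ric(n,\cdot)$ vanishes on $T\Si$, and $u_n$ is constant by \eqref{C}. This constant is zero, since $\int_\Si u_n=0$. Integrating \eqref{Boch} then shows that $g$ is flat. So $K\equiv0$, which is excluded. Hence $A\not\equiv0$, and Proposition \ref{fail} applies. Moreover \eqref{e2} gives $\lambda_1(\g)<0$.
\end{proof}

For the black hole case we need solutions with a prescribed horizon metric. Local existence results of this type go back to Moncrief \cite{Mo}. We give the proof because we need dependence on a parameter.

\begin{lemma}\label{fuchs}
Let $\g$ be a real analytic metric on $\Si$. For small $|t|$ there is an analytic solution $g=dt^2+\g_t$, $u=tw$ of \eqref{static}, with $\g_t$ and $w$ even in $t$, $w|_{t=0}=1$, and
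\begin{equation}\label{exp}
\g_t=(1+\tfrac12Kt^2)\g+O(t^4).
\end{equation}
If $\g$ depends analytically on a parameter, so does the solution.
\end{lemma}

\begin{proof}
Write $'=\partial_t$, $A=\frac12\g_t'$ and $q=w'/w+\operatorname{tr}A$. The components of $Ric_{g_N}$ tangent to the level sets of $t$ vanish exactly when
\begin{equation}\label{evol}
\begin{aligned}
\g_t'&=2A,& tA'+A&=t\big(K\g_t-w^{-1}D^2w-qA+2A^2\big),\\
w'&=(q-\operatorname{tr}A)w,\qquad& tq'+2q&=t\big(2K-2w^{-1}\D w-q^2\big).
\end{aligned}
\end{equation}
Here $K$, $D^2$ and $\D$ belong to $\g_t$. In a chart, let $v$ consist of $\g_t-\g$, $w-1$, their first spatial derivatives, $A$ and $q$. The system takes the form
$$tv'+Tv=t\,f(x,v,\partial_xv),\qquad v|_{t=0}=0,$$
where $f$ is analytic and $T$ is diagonal with entries in $\{0,1,2\}$. The Taylor coefficients in $t$ are uniquely determined by $(k+T)v_k=f_{k-1}$. Since $0<(k+T)^{-1}\leq k^{-1}$, the Cauchy--Kovalevskaya majorant for $v'=f$ also dominates this series, so it converges. A parameter may be included among the variables $x$. By uniqueness, the local solutions patch together, and $\g_t$ and $w$ are even. In particular $g_N$ is smooth at $t=0$. The equation for $A$ gives \eqref{exp}.

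The remaining components $P=Ric_{g_N}(\partial_t,\partial_t)$ and $Z=Ric_{g_N}(\partial_t,\cdot)|_{T\Si}$ are analytic at $t=0$. The Bianchi identity gives
$$tP'+2P=-2t\big(qP+w^{-1}\dv(wZ)\big),\qquad tZ'+Z=t\big(\tfrac12dP-qZ\big).$$
By induction, all their Taylor coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose first that $\g$ is analytic. Let $\phi>0$ solve $\D\phi=K\phi$, with $\int\phi^2=1$. It is analytic, and it is not constant since $K\not\equiv0$ on $S^2$. For the metrics $\g^\tau=e^{2\tau\phi^2}\g$ we have
$$-\D_{\g^\tau}+K_{\g^\tau}=e^{-2\tau\phi^2}\big(-\D+K-\tau\D(\phi^2)\big),$$
and therefore
\begin{equation}\label{trans}
\frac{d}{d\tau}\Big|_{\tau=0}\lambda_1(\g^\tau)=\int_{S^2}|d(\phi^2)|^2>0 .
\end{equation}

Let $(g^\tau,u^\tau)$ be given by Lemma \ref{fuchs}. For small $f\in C^{2,\alpha}(S^2)$, let $\mathcal F(\tau,f)\in C^\alpha(S^2)$ be the mean curvature of the graph $t=f$ in $g^\tau$. Then $\mathcal F(\tau,0)=0$, and $D_f\mathcal F(\tau,0)=-\D_{\g^\tau}+K_{\g^\tau}$ by \eqref{exp}. At $\tau=0$ this operator has kernel $\bR\phi$ and range $\phi^\perp$, and \eqref{trans} is the transversality condition for bifurcation from a simple eigenvalue. The theorem of Crandall and Rabinowitz \cite{CR} gives solutions of $\mathcal F=0$ of the form
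$$\tau=\tau(\e)\to0,\qquad f_\e=\e\phi+o(\e)\qquad(\e\to0).$$

For small $\e>0$ we have $f_\e>0$. So $\{0\leq t\leq f_\e\}$ is a static filling with horizon $\{t=0\}$ and minimal outer boundary. By elliptic regularity this boundary is smooth, and its metric tends to $\g$ in $C^\infty$. By \eqref{exp}, its second fundamental form is
$$\e\big(\tfrac12K\phi\,\g-D^2\phi\big)+o(\e).$$
For small $\e$ this does not vanish identically, by Lemma \ref{cubic}. Proposition \ref{fail} now gives the result.

If $\g$ is only smooth, approximate $\g$ and $\phi^2$ in $C^\infty$ by analytic $\g_k$ and $\chi_k$. By \eqref{trans} and the intermediate value theorem, $\lambda_1(e^{2\tau_k\chi_k}\g_k)=0$ for some $\tau_k\to0$. Apply the analytic case to these metrics and take a diagonal sequence.
\end{proof}

Metrics with $\lambda_1=0$ do exist on $S^2$. One lies on every path from the round metric to a metric containing a large hyperbolic disc, since the latter has $\lambda_1<0$.

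\section{A Static Ball with Minimal Boundary}

In this section we prove Theorem \ref{t4}. We construct a family of Weyl solutions, each containing a totally geodesic disc whose edge is a curvature singularity. A minimal disc slightly above this one turns around just before it reaches the singularity. For a suitable member of the family it joins its own mirror image smoothly, and the two halves bound a ball.

We recall the Weyl solutions \cite[Ch.~20]{SK}. The metric
$$e^{2\psi}d\varphi^2+e^{-2\psi}\big(e^{2k}(d\rho^2+dz^2)+\rho^2d\theta^2\big)$$
is Ricci-flat if $(\rho\psi_\rho)_\rho+(\rho\psi_z)_z=0$ and $k_\rho-ik_z=\rho(\psi_\rho-i\psi_z)^2$. We use these equations on a branched double cover of the half-plane. Let $\zeta=y+ix$, with $0<y<\pi$ and $x\in\bR$, and put $\rho+iz=\sin\zeta$. Thus $\rho=\sin y\cosh x$. With $F=k+\log|\cos\zeta|$, the static solution is
\begin{equation}\label{weyl}
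g=e^{2\psi}d\varphi^2+e^{2F-2\psi}(dy^2+dx^2),\qquad u=\rho e^{-\psi},
\end{equation}
where $\varphi\in\bR/2\pi\mathbb Z$, and the equations become
\begin{equation}\label{weq}
(\rho\psi_y)_y+(\rho\psi_x)_x=0,\qquad 2F_\zeta=\frac{\Theta}{\cos\zeta},\quad\text{where }\ \Theta=4\rho\psi_\zeta^2-\sin\zeta .
\end{equation}
For $b\in I=[\frac25,\frac35]$ and $\beta=\sqrt b$, set
$$\psi=\beta\log\sin\frac y2+\log\cos\frac y2+\frac{1+\beta}2\Big(\log\cosh x+\big(1+\sinh x\,\arctan(\sinh x)\big)\cos y\Big).$$

\begin{lemma}\label{family}
There is a solution $F$ of \eqref{weq}, even in $x$ and depending smoothly on $b$, for which \eqref{weyl} extends smoothly across the axis $y=\pi$. This gives a static vacuum solution with $u>0$ on $\{0<y\leq\pi\}\cong\bR^3$. The function $F-b\log y$ is smooth up to $y=0$.
\end{lemma}

\begin{proof}
Up to a constant, $\psi$ is a linear combination of $\log\rho$, $\log\tan\frac y2$ and $(1+\sinh x\arctan(\sinh x))\cos y$. Each of these solves the first equation in \eqref{weq}. That equation implies $\Theta_{\bar\zeta}=-2|\psi_\zeta|^2\cos\zeta$.

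The only zero of $\cos\zeta$ in the strip is $\zeta=\pi/2$. There $\psi_y=-1$ and $\psi_x=0$, so $\Theta=0$. Hence $G=\Theta/\cos\zeta$ is bounded near $\pi/2$, and elsewhere it satisfies $G_{\bar\zeta}=-2|\psi_\zeta|^2$. The singularity is therefore removable, and $G$ is smooth in $(\zeta,b)$. Since $G_{\bar\zeta}$ is real, the form $\operatorname{Re}(G\,d\zeta)$ is closed. Let $F$ be a primitive. It is even in $x$ because $\psi$ and $\rho$ are. The static equations hold at $\zeta=\pi/2$ by continuity.

Near $y=\pi$, the functions $(\rho,z)$ are coordinates, and $\nu=\log\rho-\psi$ is smooth and even in $\rho$. Exchanging the roles of $\varphi$ and $\theta$ in the Weyl form gives
$$g=e^{-2\nu}\big(e^{2\tilde k}(d\rho^2+dz^2)+\rho^2d\varphi^2\big),\qquad\tilde k_\rho-i\tilde k_z=\rho(\nu_\rho-i\nu_z)^2 .$$
So $\tilde k$ is smooth, even in $\rho$, and constant on the axis. Choose the additive constant in $F$ so that $\tilde k=0$ on the axis. Then $g$ is smooth there.

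Finally, near $y=0$ the function $\psi-\beta\log y$ is smooth, and $\rho/\cos\zeta=y+O(y^2)$. So $G-b/y$ is smooth.
\end{proof}

By \eqref{weyl}, a surface of revolution is minimal exactly when its profile curve is a geodesic of $e^{2F}(dy^2+dx^2)$. For a graph $x=x(y)$ this means
\begin{equation}\label{geo}
x''=(1+x'^2)(F_x-F_yx').
\end{equation}
The disc $\{x=0\}$ is totally geodesic, by symmetry. By \eqref{Lu}, $u$ is a Jacobi field on it. Let $E(y)$ be the constant multiple of $e^{F(y,0)}$ with $E=y^b(1+O(y))$. Since $u/|\partial_x|=\rho e^{-F}$, the linearization of \eqref{geo} at $x=0$ has the positive solution
\begin{equation}\label{J}
J=\frac{\sin y}{(1-b)E},\qquad J=\frac{y^{1-b}}{1-b}\big(1+O(y)\big),\qquad J'=y^{-b}\big(1+O(y)\big).
\end{equation}
Here and below, all estimates are uniform for $b\in I$. Fix $\delta>0$ so small that both factors $1+O(y)$ in \eqref{J} lie in $[\frac12,2]$ for $y\leq\delta$.

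On the compact disc $\{x=0,\ y\geq\delta\}$, the Jacobi operator has a positive solution, so its Dirichlet problem is invertible. For small $\tau$, the implicit function theorem gives a unique small minimal graph over this disc with boundary value $\tau J(\delta)$. By uniqueness it is rotationally symmetric and odd in $\tau$. Hence
\begin{equation}\label{outer}
x=\tau J+O(\tau^3)\quad\text{in }C^1[\delta,\pi].
\end{equation}
For $\tau>0$, continue its profile curve as a geodesic into $\{y<\delta\}$.

\begin{proposition}\label{turn}
For small $\tau>0$ and all $b\in I$, this geodesic reaches a first point $(y_*,x_*)$, with $y_*>0$, at which it is parallel to $\partial_x$. On $(y_*,\delta]$ it is a graph with $x'>0$. The point $(y_*,x_*)$ depends continuously on $b$. As $\tau\to0$, uniformly on $I$,
\begin{equation}\label{height}
\tau^{-1/b}x_*\longrightarrow\omega(b)=\frac1{1-b}-\int_1^\infty\Big((\sigma^{2b}-1)^{-1/2}-\sigma^{-b}\Big)\,d\sigma .
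\end{equation}
\end{proposition}

\begin{proof}
Put $r=\tau^{1/b}$. Since $F-b\log y$ is smooth and even in $x$, for $|x|\leq1$ equation \eqref{geo} can be written as
$$x''+F_y(y,0)\,x'-F_{xx}(y,0)\,x=\mathcal R,\qquad|\mathcal R|\leq Cy^{-1}(|x|+|x'|)^3 .$$
Consider an interval $[y_1,\delta]$ on which $|x|\leq2\tau J$ and $|x'|\leq2\tau J'$. There $v=x/J$ satisfies
$$(EJ^2v')'=EJ\,\mathcal R=O(\tau^3y^{-3b}),\qquad v(\delta)=\tau,\qquad v'(\delta)=O(\tau^3).$$
Now $3b\geq\frac65$, and $EJ^2$ is comparable to $y^{2-b}$. Integrating gives $v'=O(\tau^3y^{-1-2b})$ and $v=\tau+O(\tau^3y^{-2b})$. Therefore
\begin{equation}\label{mid}
x=\tau J\big(1+O((r/y)^{2b})\big),\qquad x'=\tau J'\big(1+O((r/y)^{2b})\big),
\end{equation}
with constants independent of $y_1$. If $\ell$ is a large fixed number, \eqref{mid} strictly improves the assumed bounds for $y\geq\ell r$. By continuity, \eqref{mid} holds on all of $[\ell r,\delta]$, and $x'>0$ there.

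Rescale by $y=r\sigma$, $x=r\xi$. Take any sequence of parameters along which $\tau\to0$ and $b$ converges. Up to constant factors, the metrics $e^{2F}(dy^2+dx^2)$ converge smoothly on compact subsets of $\{\sigma>0\}$ to $\sigma^{2b}(d\sigma^2+d\xi^2)$. By \eqref{J} and \eqref{mid}, the curves subconverge to a geodesic of this metric which, for $\sigma\geq\ell$, satisfies
$$\xi=\frac{\sigma^{1-b}}{1-b}+O(\sigma^{1-3b}),\qquad\xi'=\sigma^{-b}+O(\sigma^{-3b}).$$
The quantity $\sigma^b\xi'/\sqrt{1+\xi'^2}$ is constant along the limit, and letting $\sigma\to\infty$ shows that it equals $1$. So $\xi'=(\sigma^{2b}-1)^{-1/2}$ for $\sigma>1$, and the limit first becomes parallel to $\partial_\xi$ at $\sigma=1$. Since $3b>1$, we have $\xi-\sigma^{1-b}/(1-b)\to0$ at infinity. Hence $\xi(1)=\omega(b)$.

The limit depends only on $b$, so the convergence is uniform on $I$. Along the limit, $\sigma$ has a non-degenerate minimum at the turning point, and the derivative of $\xi$ with respect to arc length never vanishes. Both properties persist for small $\tau$ on the compact part $\sigma\leq\ell$. This proves the remaining assertions.
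\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The binomial series gives $(\sigma^{2b}-1)^{-1/2}-\sigma^{-b}=\sum_{j\geq1}a_j\sigma^{-(2j+1)b}$, with $a_j>0$. So the integral in \eqref{height} decreases with $b$, and $\omega$ is strictly increasing. Also
$$\omega(\tfrac12)=2-\int_1^\infty\big((\sigma-1)^{-1/2}-\sigma^{-1/2}\big)\,d\sigma=0 .$$
Thus $\omega(\frac25)<0<\omega(\frac35)$. Fix a small $\tau>0$. By Proposition \ref{turn} and the intermediate value theorem, $x_*=0$ for some $b\in I$.

For this $b$, the profile curve is a graph $x(y)$ over $[y_*,\pi]$. It is positive on $(y_*,\delta]$ because $x'>0$ there, and on $[\delta,\pi]$ by \eqref{outer}. It meets the line $x=0$ orthogonally at $y_*$, so together with its mirror image it forms a single smooth geodesic. The corresponding surface of revolution is smooth at the axis by construction. It is therefore a smooth embedded minimal sphere. It bounds the ball
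$$M=\{\,y_*\leq y\leq\pi,\ |x|\leq x(y)\,\},$$
which is a compact subset of the solution in Lemma \ref{family}. So $(g,u)$ is smooth on $M$, with $u>0$. By Corollary \ref{crit}, $\Pi$ is not proper for $M=B^3$.
\end{proof}

\end{document}
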